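\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\td}{\widetilde{d}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\title[Second-order graph approximations]{Second-order graph approximations to the Neumann and Kirchhoff spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that J. Lu's reflected graph Laplacian with connection radius $\rho$, on an arbitrary $\ep$-net of a compact $n$-manifold with boundary, approximates the Neumann eigenvalues $\la_k$ with relative error $O((\ep/\rho)^{2n/(n+1)}+\rho^2(\la_k+r_0^{-2}))$. Here $r_0$ is the length scale of the geometry, and the constant depends only on $n$. The previously known order was $\ep/\rho+\rho$, and the order $\rho^2$ is optimal. The same rate holds for resolvents, for eigenfunctions, and on spaces glued along closed hypersurfaces. In mean square over $\rho$ the exponent of $\ep/\rho$ improves further, and for surfaces we determine its exact threshold $3/2$.
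\end{abstract}

\maketitle

\section{Introduction}

Many algorithms of manifold learning replace an unknown manifold by a proximity graph on a cloud of points, and its Laplace--Beltrami operator by a graph Laplacian. Their accuracy is governed by two lengths: the resolution $\ep$ of the cloud, and the radius $\rho$ within which points are joined. One would like to know how the spectral error depends on these lengths, especially when the manifold has a boundary or branches.

For random samples of closed manifolds, spectral convergence goes back to \cite{BN}. Rates were obtained in \cite{TGHS,CT}, and estimates of second order in the radius in \cite{TLV}. Quantitative results for random samples of manifolds with boundary are given in \cite{PH}, and intersecting manifolds are studied in \cite{BS}.

For arbitrary nets weighted by volume, Burago, Ivanov and Kurylev \cite{BIK} proved an error bound of order $\ep/\rho+\rho$ on closed manifolds; see \cite{BM} for a version with Ricci bounds. Lu \cite{Lu} treated the Neumann problem by adding edges along paths reflected at the boundary. His main theorem states that
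\begin{equation}\label{Lu}
|\la_k(\Gamma)-\la_k(M)|\leqslant C\Big(\rho+\frac{\ep}{\rho}+\rho\la_k(M)^{\frac n2+1}\Big)\la_k(M)+C\rho
\end{equation}
for $\rho$ below a threshold depending on $\la_k(M)$. The constant depends on bounds for the curvature and its covariant derivative, the second fundamental form, the diameter and the injectivity radius. Recently Audet-Beaumont \cite{AB} obtained the same order $\ep/\rho+\rho$ with a different boundary correction. To our knowledge this is the best order in the literature for arbitrary nets.

In this paper we show that Lu's operator, without any change, is accurate to second order in $\rho$, and that for $n\geqslant2$ its error is superlinear in $\ep/\rho$. The estimate covers every eigenvalue of the graph. It needs no bound on the diameter or on derivatives of the curvature.

\begin{definition}\label{class}
Let $\mathcal M_n(r_0)$ be the class of compact smooth Riemannian $n$-manifolds $M$ with smooth, possibly empty, boundary such that:\\
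(1) the sectional curvatures are at most $r_0^{-2}$ in absolute value, and the second fundamental form $II$ of $\partial M$ has norm at most $r_0^{-1}$;\\
(2) the injectivity radius is at least $r_0$. That is, $\partial M$ has injectivity radius at least $r_0$, boundary normal coordinates exist up to distance $r_0$, and $\exp_x$ is a diffeomorphism on the open ball of radius $\min\{r_0,d(x,\partial M)\}$ for every interior point $x$.
\end{definition}

The class $\mathcal M_n(K_1,K_2,D,i_0)$ of \cite{Lu} lies in $\mathcal M_n(r_0)$ for $r_0=\min\{i_0,K_1^{-1/2},K_1^{-1}\}$.

We recall Lu's construction. Take points $X=\{x_i\}_{i=1}^N$ and a measurable partition of $M$ into sets $V_i\subset B_\ep(x_i)$ of volumes $\mu_i>0$. With $S=\partial M$, put
\begin{equation}\label{w}
\td(x,y)=\inf_{z\in S}\big(d(x,z)+d(z,y)\big),\qquad w=1_{\{d<\rho\}}+1_{\{\td<\rho\}}.
\end{equation}
The Laplacian of the weighted graph $\Gamma=\Gamma_{\ep,\rho}$ is
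\begin{equation}\label{lap}
\Delta_\Gamma u(x_i)=2c_\rho\sum_j w(x_i,x_j)\mu_j\big(u(x_j)-u(x_i)\big),\qquad c_\rho=\frac{n+2}{\nu_n\rho^{n+2}},
\end{equation}
with $\nu_n$ the volume of the Euclidean unit $n$-ball. It is self-adjoint on $L^2(X)=L^2(X,\mu)$. The map $P^*u=\sum_i u(x_i)1_{V_i}$ embeds $L^2(X)$ isometrically in $L^2(M)$, and its adjoint $P$ takes averages over the $V_i$. We number the eigenvalues $\la_k(\Gamma)$ of $-\Delta_\Gamma$ and $\la_k(M)$ of the Neumann Laplacian $-\Delta_M$ increasingly from $k=0$, with multiplicity.

\begin{theorem}\label{main}
There are $c,C>0$ depending only on $n$ with the following property. Let $M\in\mathcal M_n(r_0)$, $\rho\leqslant cr_0$ and $\ep\leqslant c\rho$, and set
$$\eta=\Big(\frac\ep\rho\Big)^{\frac{2n}{n+1}}+\frac{\rho^2}{r_0^2}.$$
Then for every $0\leqslant k\leqslant N-1$,
\begin{equation}\label{eig}
|\la_k(\Gamma)-\la_k(M)|\leqslant C\big(\eta+\rho^2\la_k(M)\big)\la_k(M),
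\end{equation}
and for every $s>0$, in the operator norm on $L^2(M)$,
\begin{equation}\label{res}
\|P^*(s-\Delta_\Gamma)^{-1}P-(s-\Delta_M)^{-1}\|\leqslant C\Big(\frac\eta s+\rho^2\Big).
\end{equation}
Suppose moreover that $\la=\la_k(M)>0$ is at distance at least $\theta\la$ from the rest of the spectrum, where $0<\theta\leqslant1$. If $u$ is a unit eigenvector for $\la_k(\Gamma)$, then the $L^2$ distance from $P^*u$ to the eigenspace of $\la$ is at most $C(\eta+\rho^2\la)/\theta$.
\end{theorem}

For fixed $M$ and $k$, the best choice of $\rho$ in \eqref{Lu} gives the error $O(\ep^{1/2})$. The choice $\rho=\ep^{n/(2n+1)}$ in \eqref{eig} gives $O(\ep^{2n/(2n+1)})$.

For glued spaces, \cite[Theorem 3]{Lu} gives the order $\ep/\rho+\rho^{1/4}$ for an operator built from mirror maps between the pieces. When the gluing is along closed hypersurfaces, a simpler operator reaches the rate of Theorem \ref{main}.

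\begin{definition}\label{glued}
Let $\widehat M\in\mathcal M_n(r_0)$, possibly disconnected. Let $\partial\widehat M\to S$ be a Riemannian covering with at most $m_0$ sheets, where $S$ is a closed manifold with injectivity radius at least $r_0$. Identify the points in each fiber. We denote by $\mathcal M_n(r_0,m_0)$ the class of the resulting spaces $M$, with their length metric $d$ and the volume of $\widehat M$.
\end{definition}

This class includes compact metric graphs. It also includes manifolds glued along disjoint smooth closed hypersurfaces, as one sees by cutting along them. The second fundamental forms of the pieces need not match. Let $H^1(M)$ consist of the functions in $H^1(\widehat M)$ whose trace is pulled back from $S$, and let $-\Delta_M$ be the operator of the form $\|\nabla f\|^2$ on $H^1(M)$. This is the Laplacian with the Kirchhoff condition on $S$. Define $\td$ as in \eqref{w}, and define $\Delta_\Gamma$ by \eqref{lap} with
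\begin{equation}\label{wglued}
w=1_{\{d<\rho\}}+\Big(\frac2m-1\Big)1_{\{\td<\rho\}}.
\end{equation}
Here $m$ is the number of sheets over the unique component of $S$ within distance $\rho$ of the two points. Thus an edge has weight $2/m$ if its ends can be joined through $S$ by a path shorter than $\rho$, and weight $1$ otherwise. For $m=1$ this is \eqref{w}.

\begin{theorem}\label{main2}
With the weights \eqref{wglued}, Theorem \ref{main} holds for all $M\in\mathcal M_n(r_0,m_0)$, with $c$ and $C$ depending only on $n$ and $m_0$.
\end{theorem}

For any given net, most radii do better still.

\begin{theorem}\label{main3}
In the setting of Theorem \ref{main} or \ref{main2}, let $n\geqslant2$ and
$$0<\gamma<\min\Big\{\frac{n+1}2,\ 2-\frac2{n^2+1}\Big\}.$$
For $k\leqslant N-1$ write $\la=\la_k(M)$ and $N_k=\#\{j:\la_j(M)\leqslant3\la\}$. Then
$$\Big(\int_{1/2}^1|\la_k(\Gamma_{\ep,t\rho})-\la|^2dt\Big)^{1/2}\leqslant C(n,m_0,\gamma)\,N_k\Big(\Big(\frac\ep\rho\Big)^\gamma+\frac{\rho^2}{r_0^2}+\rho^2\la\Big)\la.$$
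\end{theorem}

\begin{remark}\label{sharp}
In Section \ref{sec:ex} we show that the term $\rho^2\la_k^2$ is attained. We also show that the exponent of $\ep/\rho$ cannot exceed $\min\{\frac{n+1}2,2\}$, even in mean square. So Theorem \ref{main} is optimal in $\rho$ for all $n$ and in both parameters for $n=1$, and the threshold $3/2$ in Theorem \ref{main3} is exact for $n=2$. We do not determine the best exponent at a fixed radius for $n\geqslant2$, or in mean square for $n\geqslant3$. Approaching $\min\{\frac{n+1}2,2\}$ at a fixed radius for $n=2$ or $3$ would solve the Gauss circle or sphere problem. Gluing loci which have a boundary or cross each other are not treated here.
\end{remark}

\subsection*{Ideas of the proof}
We compare $M$ with a flat model in charts of size comparable to $\rho$, and we never follow reflected geodesics. There are three points.

(1) The charts distort distances by $O(\rho^2)$ in the interior and by $O(\rho)$ at the boundary. The boundary layer carries only a fraction $O(\rho)$ of the energy, so both regions contribute $O(\rho^2)$. The remaining terms of first order are cancelled by an exact identity for the smoothing kernel of \cite{BIK}. For glued spaces the reflection is replaced by the Kirchhoff scattering matrix known from quantum graphs \cite{BK}.

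(2) Moving each point to its vertex changes the energy by a term linear in the displacement, which cancels by symmetry, and by a double difference. We estimate the latter by the smoothing method of the lattice point problem \cite{H}, with an $L^2$ bound as in \cite{F} in place of Poisson summation. The exponent $2n/(n+1)$ is Landau's. For Theorem \ref{main3} we use Mattila's method of spherical averages \cite{M}, which was applied to well-distributed sets in \cite{IR}, and an inequality of Carbery, Iliopoulou and Wang \cite{CIW}.

(3) Against an arbitrary function the graph Laplacian is consistent only to first order. This error enters the resolvent squared, as in the Aubin--Nitsche duality argument for finite elements \cite{C}.

Section \ref{sec:bd} collects the geometric facts, and Section \ref{sec:proof} contains the proof of Theorem \ref{main}. Glued spaces are treated in Section \ref{sec:glued}. Theorem \ref{main3} is proved in Section \ref{sec:mean}, and the examples follow in Section \ref{sec:ex}.

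\section{Manifolds with boundary}\label{sec:bd}

All three theorems are invariant under scaling, so we take $r_0=1$. We write $h=\ep/\rho$ and assume that $h$ and $\rho$ are small in terms of $n$. Constants depend only on $n$, and $\|\cdot\|_U$ is the norm of $L^2(U)$, with $U=M$ if omitted. Put $L=-\Delta_M$. Let $\F$ be the space of finite linear combinations of eigenfunctions, and set
$$\|f\|_*^2=\|Lf\|^2+\|\nabla f\|^2,\qquad \delta u(x,y)=u(y)-u(x).$$

\begin{lemma}\label{reilly}
For $f\in\F$ one has $\|\nabla^2f\|\leqslant C\|f\|_*$ and
$$\int_{\{d(\cdot,S)<20\rho\}}|\nabla f|^2\leqslant C\rho\|\nabla f\|\,\|f\|_*.$$
\end{lemma}

\begin{proof}
A Jacobi field $Y$ of the family of normal geodesics has $|Y'(0)|\leqslant|Y(0)|$. Hence $Y(t)$ differs from the parallel transport of $Y(0)$ by at most $Ct|Y(0)|$. So the metric in the collar is $dt^2+g_t$, with $(1-Ct)g_0\leqslant g_t\leqslant(1+Ct)g_0$. Fix a small $t_0=t_0(n)$. Apply the inequality $\sup\varphi\leqslant t_0^{-1}\int\varphi+\int|\varphi'|$ on $[0,t_0]$ to $\varphi=|\nabla f|^2$ along each normal geodesic. This gives
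\begin{equation}\label{trace}
\int_{\{d(\cdot,S)=t\}}|\nabla f|^2\leqslant C\|\nabla f\|\big(\|\nabla f\|+\|\nabla^2f\|\big),\qquad0\leqslant t\leqslant t_0.
\end{equation}
Reilly's formula \cite{R} states that for smooth $f$, with outer normal derivative $f_\nu$,
\begin{multline*}
\int_M\big((\Delta f)^2-|\nabla^2f|^2-\mathrm{Ric}(\nabla f,\nabla f)\big)\\
=\int_{\partial M}\big(2f_\nu\Delta_{\partial M}f+(\operatorname{tr}II)f_\nu^2+II(\nabla_{\partial M}f,\nabla_{\partial M}f)\big).
\end{multline*}
The first boundary term vanishes, and the other two are controlled by \eqref{trace}. Thus $\|\nabla^2f\|^2\leqslant C\|f\|_*^2+C\|\nabla f\|\|\nabla^2f\|$, which proves the first claim. The second follows by integrating \eqref{trace} in $t$.
\end{proof}

We use two kinds of charts, indexed by $\al$.

\emph{Interior charts} are centered at the points of a maximal $\rho$-separated subset of $\{d(\cdot,S)\geqslant10\rho\}$. They are normal coordinates on $\{|x|<10\rho\}$, and their model is $\R^n$. We put $B_\al=\{|x|<4\rho\}$ and $\beta_\al=\rho^2$.

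\emph{Boundary charts} are centered at the points of a maximal $\rho$-separated subset of $S$ in its intrinsic metric. The coordinates $x=(x',x_n)$, $|x|<50\rho$, consist of normal coordinates $x'$ in $S$ of the foot point and the distance $x_n$ to $S$. The model is the half-space $\{x_n\geqslant0\}$. We put $B_\al=\{|x|<20\rho\}$ and $\beta_\al=\rho$.

Let $d_\al,\td_\al,w_\al$ and $dv_\al$ be the two distances, the weight and the volume element of the flat model. Thus $\td_\al=\infty$ in an interior chart, and $\td_\al(x,y)=|x-\bar y|$ in a boundary chart, where $\bar y=(y',-y_n)$.

\begin{lemma}\label{charts}
(1) On the $2\ep$-neighborhood of $B_\al$, the metric tensor, the volume element and $d$ agree with those of the model up to factors $1+O(\beta_\al)$. The same holds for $\td$ in a boundary chart, while $\td>2\rho$ in an interior chart.\\
(2) One has $\sum_\al1_{B_\al}\leqslant C$. There is a Lipschitz partition of unity $\zeta_\al\geqslant0$ with $|\nabla\zeta_\al|\leqslant C/\rho$ such that $B_\al$ contains the $\frac32\rho$-neighborhood of $\supp\zeta_\al$.\\
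(3) Each chart has an orthonormal frame $e_1,\dots,e_n$ with $|\nabla e_i|\leqslant C$ and $|e_i-\partial_i|\leqslant C\rho$. In a boundary chart, $e_n$ is the inner normal along $S$.
\end{lemma}

\begin{proof}
(1) The curvature of $S$ is bounded by the Gauss equation. So the claim on the metric tensor and the volume follows from Rauch's theorem and the bound on $g_t$ above. Take two points of the neighborhood in question. The shortest model path between them, direct or through $\{x_n=0\}$, stays in the chart. Its length is at most $0.9$ times the radius of the chart, while any path between them that leaves the chart is longer than that radius. This proves the claims on distances.

(2) The overlap is bounded by (1), since the centers are $\rho$-separated. Let $\vartheta$ be equal to $1$ for $d(\cdot,S)\leqslant10\rho$, to $0$ for $d(\cdot,S)\geqslant11\rho$, and linear in $d(\cdot,S)$ in between. For interior centers $z_\al$, divide the functions $(2\rho-d(\cdot,z_\al))_+$ by their sum, which is at least $\rho$ on $\supp(1-\vartheta)$, and multiply by $1-\vartheta$. For boundary centers, form the analogous partition of unity on $S$, extend it constantly along normal geodesics, and multiply by $\vartheta$.

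(3) If $e$ is parallel along a family of geodesics with velocity $Z$ and variation field $Y$, then $\nabla_Z\nabla_Ye=\mathrm{Rm}(Z,Y)e$. Hence radial parallel transport from the center gives the frame in an interior chart. For a boundary chart, do this within $S$, add the inner normal, and transport along normal geodesics. The covariant derivatives are bounded on $S$ because $II$ is, and the same identity propagates the bound. Finally, $\partial_n=e_n$, and the other $\partial_i$ are Jacobi fields as in the proof of Lemma \ref{reilly}. This gives $|e_i-\partial_i|\leqslant C\rho$.
\end{proof}

Following \cite{BIK}, let $\psi(r)=\frac12c_\rho(\rho^2-r^2)_+$, so that $\int_{\R^n}\psi(|z|)dz=1$. Put
\begin{equation}\label{K}
K=\psi(d)+\psi(\td\,),
\end{equation}
and let $K_\al$ be the same kernel in the model. Near $\supp\zeta_\al$ define
$$I_\al u(x)=\int_{B_\al}K_\al(x,y)u(y)\,dv_\al(y).$$
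Using Euclidean gradients, set
\begin{gather*}
\E_\al(u,v)=c_\rho\iint\zeta_\al(x)w_\al(x,y)\,\delta u\,\delta v\,dv_\al(x)dv_\al(y),\\
\D_\al(u,v)=\int\zeta_\al\nabla u\cdot\nabla v\,dv_\al.
\end{gather*}
We call a function on the model \emph{admissible} if it is affine and, in the case of the half-space, independent of $x_n$.

\begin{lemma}\label{model}
If $\ell$ is admissible and $u\in L^2(B_\al)$, then $I_\al\ell=\ell$ and $\E_\al(\ell,u)=\D_\al(\ell,I_\al u)$.
\end{lemma}

\begin{proof}
In the half-space, extend $\ell$ and $u$ evenly. Then $\ell$ remains affine, and integration against $w_\al(x,\cdot)$ becomes integration over the full ball of radius $\rho$. In both models $I_\al$ is convolution with the radial probability density $\psi(|\cdot|)$, so $I_\al\ell=\ell$. Moreover,
$$\nabla I_\al u(x)=c_\rho\int_{|y-x|<\rho}(y-x)\big(u(y)-u(x)\big)dy.$$
Take the scalar product with $\zeta_\al(x)\nabla\ell$ and integrate in $x$.
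\end{proof}

For $u\in L^2(B_\al)$ and $f\in\F$ we write
$$[u]_\al=\rho^{-1}\min_{a\in\R}\|u-a\|_{B_\al},\quad G_\al=\|\nabla f\|_{B_\al},\quad H_\al=\rho\big(\|\nabla^2f\|_{B_\al}+G_\al\big).$$
Lemmas \ref{reilly} and \ref{charts}(2) give $\sum_\al G_\al^2\leqslant C\|\nabla f\|^2$ and
\begin{equation}\label{sums}
\sum_{\al\text{ boundary}}G_\al^2\leqslant C\rho\|\nabla f\|\|f\|_*,\qquad\sum_\al\big(\beta_\al G_\al^2+H_\al^2\big)\leqslant C\rho^2\|f\|_*^2.
\end{equation}

\begin{lemma}\label{affine}
For $f\in\F$ one has $[f]_\al\leqslant CG_\al$. Moreover $f=\ell_\al+R_\al$ on $B_\al$, where $\ell_\al$ is admissible and
$$|\nabla\ell_\al|\leqslant C\rho^{-n/2}G_\al,\qquad[R_\al]_\al+\|\nabla R_\al\|_{B_\al}\leqslant CH_\al.$$
\end{lemma}

\begin{proof}
The first claim is the Poincar\'e inequality. Let $a_i$ be the mean of $e_if$ over $B_\al$, so that $|a_i|\leqslant C\rho^{-n/2}G_\al$. Since $|\nabla(e_if)|\leqslant|\nabla^2f|+C|\nabla f|$, the Poincar\'e inequality gives $\|e_if-a_i\|_{B_\al}\leqslant CH_\al$. In a boundary chart $e_nf$ vanishes on $\{x_n=0\}$, so this remains true if we redefine $a_n=0$. Take $\ell_\al=a\cdot x$. As $|\partial_if-e_if|\leqslant C\rho|\nabla f|$, we get $\|\nabla R_\al\|_{B_\al}\leqslant CH_\al$, and the bound on $[R_\al]_\al$ follows.
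\end{proof}

\begin{lemma}\label{poincare}
For $u\in L^2(M)$ one has $\sum_\al[u]_\al^2\leqslant Cc_\rho\iint_{\{d<\rho/4\}}(\delta u)^2$.
\end{lemma}

\begin{proof}
Cover $B_\al$ by at most $C$ sets, each the intersection of $B_\al$ with an open model ball of radius $\rho/20$ centered in $B_\al$. Each set has volume at least $C^{-1}\rho^n$. Since $B_\al$ is connected, any two of them are linked by a chain in which consecutive sets meet. Points of consecutive sets are at distance less than $\rho/4$. Apply the triangle inequality along the chain and average over the intermediate points. We obtain
$$\iint_{B_\al\times B_\al}(\delta u)^2\leqslant C\iint_{(B_\al\times B_\al)\cap\{d<\rho/4\}}(\delta u)^2.$$
The left side equals $2\vol(B_\al)\rho^2[u]_\al^2$. Now sum over $\al$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Let $\tau x=x_i$ for $x\in V_i$. For $i,j\in\{0,1\}$ put $w^{ij}(x,y)=w(\tau^ix,\tau^jy)$, where $\tau^0$ is the identity. On $L^2(M)$ define
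$$\E_\rho(u,v)=c_\rho\iint w\,\delta u\,\delta v,\qquad\E_\Gamma(u,v)=c_\rho\iint w^{11}\delta u\,\delta v.$$
Then $\E_\Gamma(u,v)=\langle Au,v\rangle$, where $Au(x)=2c_\rho\int w^{11}(x,y)(u(x)-u(y))dy$. One has $AP^*=-P^*\Delta_\Gamma$. On $\ker P$ the operator $A$ is multiplication by $2c_\rho\int w^{11}(x,y)dy$, which lies between $C^{-1}\rho^{-2}$ and $C\rho^{-2}$. Hence, for $s>0$,
\begin{equation}\label{A}
\|A\|\leqslant C\rho^{-2},\qquad\|(A+s)^{-1}-P^*(s-\Delta_\Gamma)^{-1}P\|\leqslant C\rho^2.
\end{equation}
So it suffices to compare $A$ with $L$. Throughout this section $f\in\F$, and $\ell_\al,R_\al$ are given by Lemma \ref{affine}.

\begin{lemma}\label{local}
For $u,v\in L^2(B_\al)$ the following hold.\\
(1) $c_\rho\iint_{B_\al\times B_\al}|\delta u\,\delta v|\leqslant C[u]_\al[v]_\al$.\\
(2) $\rho^{-1}\|I_\al u-u\|_{\supp\zeta_\al}+\|\nabla I_\al u\|_{\supp\zeta_\al}\leqslant C[u]_\al$.\\
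(3) $c_\rho\iint_{B_\al\times B_\al}|w^{ij}-w_\al|\,|\delta\ell_\al\,\delta u|\leqslant C(\beta_\al+(i+j)h)G_\al[u]_\al$.
\end{lemma}

\begin{proof}
After subtracting constants, we may assume that $\|u\|_{B_\al}=\rho[u]_\al$, and likewise for $v$. Then (1) and (2) follow from the Cauchy--Schwarz inequality, since $|K_\al|+\rho|\nabla_xK_\al|\leqslant C\rho^{-n}$.

For (3), put $b=\beta_\al+(i+j)h$. Both $d$ and $\td$ are $1$-Lipschitz in each variable. So by Lemma \ref{charts}(1), $w^{ij}\neq w_\al$ only if $d_\al$ or $\td_\al$ is within $Cb\rho$ of $\rho$. If one variable is fixed, this confines the other to a set of volume at most $Cb\rho^n$. Since $|\delta\ell_\al|\leqslant C\rho^{1-n/2}G_\al$, the left side of (3) is at most
$$C\rho^{-n-2}\cdot\rho^{1-n/2}G_\al\cdot b\rho^n\int_{B_\al}|u|\leqslant CbG_\al[u]_\al.$$
This proves the lemma.
\end{proof}

\subsection*{The continuous energy}
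For $u\in L^2(M)$, the function $Iu=\sum_\al\zeta_\al I_\al u$ is Lipschitz, and so belongs to $H^1(M)$.

\begin{lemma}\label{smooth}
For $u\in L^2(M)$,
$$\Big|\langle Lf,Iu\rangle-\sum_\al\D_\al(f,I_\al u)\Big|\leqslant C\sum_\al\beta_\al G_\al[u]_\al.$$
\end{lemma}

\begin{proof}
Define $I_*u(x)=u(x)+\int_MK(x,y)\,\delta u\,dy$, which involves no chart. As $I_\al1=1$, the function $I_\al u$ is given by the same formula with $K_\al$ and $dv_\al$. The Lipschitz constant of $\psi$ is at most $C\rho^{-n-1}$. So Lemma \ref{charts}(1) gives
$$|I_\al u(x)-I_*u(x)|\leqslant C\beta_\al\rho^{-n}\int_{B_\al}|\delta u|\,dy,\qquad x\in\supp\zeta_\al.$$
Hence $\|(I_\al u-I_*u)\nabla\zeta_\al\|\leqslant C\beta_\al[u]_\al$. Since $\sum\nabla\zeta_\al=0$,
$$\nabla Iu=\sum_\al\zeta_\al\nabla I_\al u+\sum_\al(I_\al u-I_*u)\nabla\zeta_\al.$$
Insert this in $\langle Lf,Iu\rangle=\int\langle\nabla f,\nabla Iu\rangle$. In the first sum, replacing the metric by that of the model changes each term by at most $C\beta_\al G_\al[u]_\al$, by Lemma \ref{local}(2).
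\end{proof}

\begin{lemma}\label{cont}
One has $|\E_\rho(f,f)-\|\nabla f\|^2|\leqslant C\rho^2\|f\|_*^2$.
\end{lemma}

\begin{proof}
Insert $1=\sum\zeta_\al(x)$ in $\E_\rho(f,f)$. In each term replace $w$ by $w_\al$ and the volume by $dv_\al$. Since $(\delta f)^2\leqslant2(\delta\ell_\al)^2+2(\delta R_\al)^2$, Lemma \ref{local} bounds the change by $C(\beta_\al G_\al^2+H_\al^2)$. By \eqref{sums},
$$\E_\rho(f,f)=\sum_\al\E_\al(f,f)+O(\rho^2\|f\|_*^2).$$
Also $\sum_\al\D_\al(f,f)=\|\nabla f\|^2+O(\rho^2\|f\|_*^2)$. Lemma \ref{model} and the relation $I_\al f=\ell_\al+I_\al R_\al$ give
\begin{align*}
\E_\al(f,f)&=2\D_\al(\ell_\al,I_\al f)-\D_\al(\ell_\al,\ell_\al)+\E_\al(R_\al,R_\al)\\
&=2\D_\al(f,I_\al f)-\D_\al(f,f)+\D_\al(R_\al,R_\al-2I_\al R_\al)+\E_\al(R_\al,R_\al).
\end{align*}
The last two terms are $O(H_\al^2)$. Summing over $\al$ and applying Lemma \ref{smooth} with $u=f$, we get
\begin{align*}
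\E_\rho(f,f)&=2\langle Lf,If\rangle-\|\nabla f\|^2+O(\rho^2\|f\|_*^2)\\
&=\|\nabla f\|^2+2\langle Lf,If-f\rangle+O(\rho^2\|f\|_*^2).
\end{align*}
Finally, $If-f=\sum\zeta_\al(I_\al R_\al-R_\al)$ has norm at most $C\rho(\sum H_\al^2)^{1/2}\leqslant C\rho^2\|f\|_*$.
\end{proof}

\subsection*{The discrete energy}
Put $\N(f)^2=h^2\|\nabla f\|^2+\rho^2\|f\|_*^2$.

\begin{lemma}\label{first}
For $u\in L^2(M)$ one has $|\langle Af-Lf,u\rangle|\leqslant C\N(f)\langle Au,u\rangle^{1/2}$.
\end{lemma}

\begin{proof}
Insert $1=\sum\zeta_\al(x)$ in $\E_\Gamma(f,u)$. The term with index $\al$ is an integral over $B_\al\times B_\al$. In it replace $f$ by $\ell_\al$, then $w^{11}$ by $w_\al$, and then the volume by $dv_\al$. By Lemma \ref{local} the change is at most $C(H_\al+(h+\beta_\al)G_\al)[u]_\al$. The result is
$$\E_\al(\ell_\al,u)=\D_\al(\ell_\al,I_\al u)=\D_\al(f,I_\al u)+O(H_\al[u]_\al).$$
By Lemma \ref{smooth} and \eqref{sums},
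$$|\E_\Gamma(f,u)-\langle Lf,Iu\rangle|\leqslant C\N(f)\Big(\sum_\al[u]_\al^2\Big)^{1/2}.$$
Lemma \ref{local}(2) gives the same bound for $|\langle Lf,Iu-u\rangle|$. Since $w^{11}\geqslant C^{-1}$ on $\{d<\rho/4\}$, Lemma \ref{poincare} yields $\sum[u]_\al^2\leqslant C\langle Au,u\rangle$.
\end{proof}

For $u=f$ we need a better estimate. Put $W=w^{11}-w^{01}+w^{10}-w^{00}$. For each interior chart define
$$\omega_\al=\sup_{|a|\leqslant1}\frac{c_\rho}{\rho^n}\Big|\iint\zeta_\al(x)\big(a\cdot(y-x)\big)^2W(x,y)\,dv_\al(x)dv_\al(y)\Big|,$$
and let $\omega=\sum\omega_\al1_{B_\al}$, summed over the interior charts.

\begin{lemma}\label{second}
One has $|\langle Af-Lf,f\rangle|\leqslant C\N(f)^2+C\int_M\omega|\nabla f|^2$.
\end{lemma}

\begin{proof}
The kernel $w^{10}-w^{01}$ is antisymmetric and $(\delta f)^2$ is symmetric. Therefore
$$\E_\Gamma(f,f)-\E_\rho(f,f)=\sum_\al c_\rho\iint\zeta_\al(x)W\big((\delta\ell_\al)^2+2\,\delta\ell_\al\,\delta R_\al+(\delta R_\al)^2\big).$$
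We have $|W|\leqslant\sum_{i,j}|w^{ij}-w_\al|$. By Lemma \ref{local}, the terms containing $R_\al$ contribute at most $C\sum((h+\beta_\al)G_\al H_\al+H_\al^2)\leqslant C\N(f)^2$. In a boundary chart the term with $(\delta\ell_\al)^2$ is at most $C(h+\rho)G_\al^2$. By \eqref{sums} these terms add up to at most
$$C(h+\rho)\rho\|\nabla f\|\|f\|_*\leqslant C\N(f)^2.$$
In an interior chart the term with $(\delta\ell_\al)^2$ is at most $C(\omega_\al+\rho^2)G_\al^2$. Lemma \ref{cont} completes the proof.
\end{proof}

\begin{lemma}\label{landau}
For every interior chart, $\omega_\al\leqslant C\eta$.
\end{lemma}

\begin{proof}
The volume bound in the proof of Lemma \ref{local}(3) gives $\omega_\al\leqslant C(h+\rho^2)$, which settles the case $n=1$. Let $n\geqslant2$, and dilate the coordinates by $1/\rho$. Then $B_\al$ becomes $B=B(0,4)$, the function $\zeta_\al$ is supported in $\{|x|\leqslant2\}$, and $|\tau x-x|\leqslant2h$ on $B$. With $b=C\rho^2$ we have
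$$1_{\{|x-y|<1-b\}}\leqslant w(x,y)\leqslant1_{\{|x-y|<1+b\}},\qquad x,y\in B\cup\tau B.$$
Fix $|a|\leqslant1$ and put $F(x,y)=\zeta_\al(x)(a\cdot(y-x))^2\geqslant0$. For a kernel $Q$ write
$$J_{ij}(Q)=\iint_{B\times B}F(x,y)Q(\tau^ix,\tau^jy)\,dxdy.$$
We have to bound $(J_{11}-J_{01}+J_{10}-J_{00})(w)$.

Let $\phi$ be a smooth radial probability density supported in the unit ball, and let $\phi_r=r^{-n}\phi(\cdot/r)$. Its Fourier transform $\widehat\phi(\xi)=\int e^{-ix\cdot\xi}\phi(x)dx$ is at least $1/2$ for $|\xi|\leqslant1$. For a small $\kappa>0$ put
$$\chi^\pm=1_{B(0,1\pm(b+\kappa))}*\phi_\kappa,$$
and regard these functions as kernels $\chi^\pm(x-y)$. Then $\chi^-\leqslant w\leqslant\chi^+$, so
$$J_{11}(\chi^-)\leqslant J_{11}(w)\leqslant J_{11}(\chi^+).$$
In the other three integrals at least one variable is not displaced. Integrating in that variable first gives
$$|J_{ij}(w)-J_{ij}(\chi^\pm)|\leqslant C\int(\chi^+-\chi^-)\leqslant C(b+\kappa),\qquad(i,j)\neq(1,1).$$
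Since $\chi^\pm$ is even,
$$(J_{10}-J_{00})(\chi^\pm)=\Big(\int\chi^\pm\Big)\int\zeta_\al(x)\big(a\cdot(\tau x-x)\big)^2dx=O(h^2).$$
Up to $O(b+\kappa+h^2)$, the quantity to be bounded therefore lies between the two double differences $(J_{11}-J_{01}-J_{10}+J_{00})(\chi^\pm)$.

The function $F$ is a linear combination, with bounded coefficients, of products $p(x)q(y)$. Here $p$ is $\zeta_\al$ times a monomial and $q$ is $1_B$ times a monomial, both of degree at most two. Define the signed measure
$$\sigma_p=\tau_*(p\,dx)-p\,dx,$$
and likewise $\sigma_q$. The double difference for $p(x)q(y)$ equals $\iint\chi^\pm(x-y)d\sigma_p(x)d\sigma_q(y)$. Hence
\begin{equation}\label{omega}
\omega_\al\leqslant C(\rho^2+\kappa+h^2)+C\sum_{\pm,p,q}\Big|\int\widehat{\chi^\pm}\,\widehat\sigma_p\,\overline{\widehat\sigma_q}\,d\xi\Big|.
\end{equation}

For $R\geqslant1$ the function
$$\sigma_p*\phi_{1/R}(z)=\int p(x)\big(\phi_{1/R}(z-\tau x)-\phi_{1/R}(z-x)\big)dx$$
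is supported in $B(0,6)$ and has bounded $L^1$ norm. The integrand vanishes unless $|x-z|\leqslant R^{-1}+2h$. So the function is bounded by $ChR$ if $R\leqslant1/h$, and by $C(hR)^n$ if $R\geqslant1/h$. Plancherel's theorem gives
\begin{equation}\label{mass}
\int_{|\xi|\leqslant R}|\widehat\sigma_p|^2d\xi\leqslant
\begin{cases}C(hR)^2,&1\leqslant R\leqslant1/h,\\ C(hR)^n,&R\geqslant1/h,\end{cases}
\end{equation}
and the same for $\sigma_q$. By the decay of the Fourier transform of a ball,
$$|\widehat{\chi^\pm}(\xi)|\leqslant C(1+|\xi|)^{-\frac{n+1}2}(1+\kappa|\xi|)^{-n}.$$
Note that $\frac{2n}{n+1}<\min\{2,\frac{n+1}2\}$. Summing over dyadic $R$, we bound each integral in \eqref{omega} by
$$C\sum_{1\leqslant R\leqslant1/h}\frac{(hR)^{\frac{2n}{n+1}}}{R^{\frac{n+1}2}}+C\sum_{R\geqslant1/h}\frac{h^nR^{\frac{n-1}2}}{(1+\kappa R)^n}\leqslant Ch^{\frac{2n}{n+1}}+Ch^n\kappa^{-\frac{n-1}2}.$$
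The choice $\kappa=h^{2n/(n+1)}$ proves the lemma.
\end{proof}

\subsection*{Resolvents and eigenvalues}

\begin{proof}[Proof of Theorem \ref{main}]
Let $g\in\F$ and $s>0$. Put $f=(L+s)^{-1}g\in\F$, $r=Af-Lf$ and $v=(A+s)^{-1}r$. Then $(A+s)^{-1}g=f-v$, and hence
$$\langle v,g\rangle=\langle r,(A+s)^{-1}g\rangle=\langle r,f\rangle-\langle r,v\rangle.$$
Since $\langle Av,v\rangle\leqslant\langle r,v\rangle$, Lemma \ref{first} gives $0\leqslant\langle r,v\rangle\leqslant C\N(f)^2$. Together with Lemma \ref{second}, this yields
\begin{equation}\label{key}
\big|\big\langle\big((A+s)^{-1}-(L+s)^{-1}\big)g,g\big\rangle\big|\leqslant C\N(f)^2+C\int_M\omega|\nabla f|^2.
\end{equation}
Now $\|\nabla f\|^2\leqslant\|g\|^2/s$ and $\|Lf\|\leqslant\|g\|$, while $\omega\leqslant C\eta$ by Lemma \ref{landau}. So the right side is at most $C(\eta/s+\rho^2)\|g\|^2$. The difference of the resolvents is bounded and self-adjoint, and $\F$ is dense. Thus \eqref{res} follows from \eqref{A}.

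Write $\la=\la_k(M)$ and $\la'=\la_k(\Gamma)$. The min-max principle for the two compact operators in \eqref{res} gives
\begin{equation}\label{weyl}
\Big|\frac s{s+\la'}-\frac s{s+\la}\Big|\leqslant C(\eta+\rho^2s).
\end{equation}
We choose $c$ so that $\eta$ is small. If $\la=0$, letting $s\to0$ shows that $\la'=0$. If $\la>0$, we take $s=\la$ and obtain
$$|\la'-\la|\leqslant C(\eta+\rho^2\la)(\la'+\la).$$
If the factor $C(\eta+\rho^2\la)$ is at most $1/2$, then $\la'\leqslant3\la$. Otherwise $\rho^2\la$ is bounded below, and $\la'\leqslant\|A\|\leqslant C\la$ by \eqref{A}. In both cases \eqref{eig} follows.

Finally, let $T=\la(L+\la)^{-1}$. By \eqref{res} and \eqref{weyl}, $\|(T-\frac12)P^*u\|\leqslant C(\eta+\rho^2\la)$. The spectrum of $T$ on the orthogonal complement of the eigenspace of $\la$ is at distance at least $\theta/6$ from $1/2$. This proves the last assertion.
\end{proof}

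\section{Spaces glued out of manifolds}\label{sec:glued}

Let $M\in\mathcal M_n(1,m_0)$. Constants may now depend on $m_0$. Near a point of $S$ covered by $m$ sheets, lift normal coordinates of $S$ to each sheet and form the $m$ boundary charts of $\widehat M$. Together they make one chart of $M$. Its model is the \emph{book} of $m$ half-spaces, called pages, glued along the spine $\{x_n=0\}$. We let $B_\al$ be the union of the $m$ half-balls of radius $20\rho$, and we write $u_j$ for the restriction of $u$ to page $j$. Interior charts are as before. In place of \eqref{K} we take
$$K=\psi(d)+\Big(\frac2m-1\Big)\psi(\td\,).$$
A function $\ell$ on the book is \emph{admissible} if
$$\ell_j(x)=a_0+a'\cdot x'+b_jx_n,\qquad\sum_{j=1}^mb_j=0.$$

The eigenfunctions are smooth up to the boundary of $\widehat M$, by the usual proof of boundary regularity. Indeed, tangential difference quotients and cutoffs common to all pages preserve $H^1(M)$. By induction, all tangential derivatives are then locally in $H^1$, and the equation on each page gives the normal derivatives. Integration by parts gives the Kirchhoff condition $\sum_j\partial_nf_j=0$ on the spine.

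\begin{lemma}\label{book}
With these definitions, Lemmas \ref{reilly}--\ref{poincare} hold for $M$. The frames in Lemma \ref{charts}(3) are taken separately on each page.
\end{lemma}

\begin{proof}
For Lemma \ref{reilly}, apply Reilly's formula on $\widehat M$. The function $\Delta_{\partial\widehat M}f$ is constant on each fiber, and $f_\nu$ sums to zero over each fiber. So the first boundary term integrates to zero, and the rest of the proof is unchanged.

The proofs of Lemmas \ref{charts} and \ref{poincare} apply as written, since lengths are distorted by $1+O(\rho)$ on each page. They also show that in a boundary chart $\zeta_\al$ is the same function on all pages, and that on the spine $e_1,\dots,e_{n-1}$ are lifts of one frame on $S$.

For Lemma \ref{model} in a book, let $\Sigma_{jl}=\frac2m-1_{\{j=l\}}$. This matrix is symmetric, and
\begin{equation}\label{scatter}
\sum_l\Sigma_{jl}=1,\qquad\sum_l\Sigma_{jl}b_l=-b_j.
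\end{equation}
For $x$ on page $j$ and $y$ on page $l$,
$$K_\al(x,y)=1_{\{j=l\}}\psi(|x-y|)+\Sigma_{jl}\psi(|x-\bar y|),$$
and $w_\al$ is given by the same formula with $1_{[0,\rho)}$ in place of $\psi$. Extend $u_j$ to a function $u^j$ on $\R^n$ by $u^j(\bar y)=\sum_l\Sigma_{jl}u_l(y)$ for $y_n>0$. On page $j$ we then have $I_\al u=\psi(|\cdot|)*u^j$. By \eqref{scatter} the extension $\ell^j$ is affine, so $I_\al\ell=\ell$. Moreover, on page $j$,
$$\nabla\ell\cdot\nabla I_\al u(x)=c_\rho\int_{|y-x|<\rho}\big(\ell^j(y)-\ell_j(x)\big)\big(u^j(y)-u_j(x)\big)dy.$$
Since $\ell_l(y)-\ell^j(\bar y)=(b_j+b_l)y_n$, the difference $\E_\al(\ell,u)-\D_\al(\ell,I_\al u)$ equals
$$c_\rho\iint_{\{x_n,y_n>0,\ |x-\bar y|<\rho\}}\zeta_\al(x)\,y_n\sum_{j,l}\Sigma_{jl}(b_j+b_l)\big(u_l(y)-u_j(x)\big)\,dxdy.$$
By \eqref{scatter} the symmetric matrix $\Sigma_{jl}(b_j+b_l)$ has zero row and column sums. So the integrand vanishes.

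For Lemma \ref{affine}, we use the Poincar\'e and trace inequalities on one half-ball. If $\bar v$ is the mean of $v$ there, then
\begin{equation}\label{spine}
\int_{\text{half-ball}}|v-\bar v|^2+\rho\int_{\text{flat face}}|v-\bar v|^2\leqslant C\rho^2\int_{\text{half-ball}}|\nabla v|^2.
\end{equation}
For a function with a common trace on the spine, \eqref{spine} compares the means on different pages. This gives the Poincar\'e inequality on $B_\al$. Now let $a_{ji}$ be the mean of $e_if$ on the half-ball in page $j$. On the spine, $e_if$ is independent of the page for $i<n$, and the values of $e_nf$ sum to zero. Hence \eqref{spine} gives
$$|a_{ji}-a_{1i}|\leqslant C\rho^{-n/2}H_\al\quad(i<n),\qquad\Big|\sum_ja_{jn}\Big|\leqslant C\rho^{-n/2}H_\al.$$
Take $a'=(a_{1i})_{i<n}$ and $b_j=a_{jn}-\frac1m\sum_la_{ln}$. The bounds on $\ell_\al$ and $R_\al$ follow as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
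Besides Lemmas \ref{reilly}--\ref{poincare}, Section \ref{sec:proof} uses the following facts, all of which remain true. The weight $w$ is symmetric and comparable to $1_{\{d<\rho\}}$, because $d\leqslant\td$ and its nonzero values are $1$ and $2/m$. In each chart, $w$ and $K$ are the same functions of $d,\td$ as $w_\al$ and $K_\al$ are of $d_\al,\td_\al$. All these distances are $1$-Lipschitz in each variable. In particular $I_\al u$ is Lipschitz across the spine, so $Iu\in H^1(M)$. By Lemma \ref{book}, Section \ref{sec:proof} therefore applies without change.
\end{proof}

\section{Proof of Theorem \ref{main3}}\label{sec:mean}

We keep the charts and the partition of unity at scale $\rho$, but we define $w,\psi$ and $c_\rho$ with the radius $t\rho$, where $\frac12\leqslant t\leqslant1$. All the preceding arguments hold uniformly in $t$. Denote the resulting quantities by $\omega_\al(t)$ and $\omega_t$. In \eqref{omega} we now have $\chi^\pm=1_{B(0,t\pm(b+\kappa))}*\phi_\kappa$, while $\sigma_p$ and $\sigma_q$ do not depend on $t$.

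For $g\in L^2(\mathbb S^{n-1})$ put $Eg(y)=\int_{\mathbb S^{n-1}}e^{-iy\cdot\xi}g(\xi)d\xi$. We use \cite[Theorem 1.2]{CIW}, which rests on refined decoupling \cite{GIOW}. It states that for all $\iota>0$, $R\geqslant1$ and weights $v\geqslant0$,
\begin{equation}\label{CIW}
\int_{B(0,R)}|Eg|^2v\leqslant C_\iota R^\iota\sup_{\mathcal T}\Big(\int_{\mathcal T}v^{\frac{n+1}2}\Big)^{\frac2{n+1}}\int_{\mathbb S^{n-1}}|g|^2,
\end{equation}
where $\mathcal T$ ranges over tubes of length $R$ and radius $R^{1/2}$.

\begin{lemma}\label{sphere}
For $h^{-1}\leqslant r\leqslant h^{-2}$ and $\iota>0$,
$$r^{n-1}\int_{\mathbb S^{n-1}}|\widehat\sigma_p(r\xi)|^2d\xi\leqslant C_\iota r^\iota(hr)^{\frac{n(n-1)}{n+1}},$$
and the same holds for $\sigma_q$.
\end{lemma}

\begin{proof}
The measure $\mathfrak m=\tau_*(1_Bdx)+1_Bdx$ has bounded mass and satisfies $|\sigma_p|\leqslant C\mathfrak m$. Every ball of radius $s\geqslant h$ has $\mathfrak m$-measure at most $Cs^n$. Put $v(y)=(\mathfrak m*\phi_{1/r})(y/r)$. This weight is supported in $B(0,6r)$ and is at most $C(hr)^n$. Since $r^{-1/2}\geqslant h$, its integral over any ball of radius $r^{1/2}$ is at most $Cr^{n/2}$. So for $R=6r$ we have $\int_{\mathcal T}v\leqslant Cr^{(n+1)/2}$, and
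$$\Big(\int_{\mathcal T}v^{\frac{n+1}2}\Big)^{\frac2{n+1}}\leqslant Cr(hr)^{\frac{n(n-1)}{n+1}}.$$
As $\widehat\phi$ is a nonzero constant on the unit sphere, $Eg$ is a constant multiple of $Eg*\phi$. Hence $|Eg|^2\leqslant C|Eg|^2*\phi$, and
$$\Big|\int_{\mathbb S^{n-1}}\widehat\sigma_p(r\xi)g(\xi)d\xi\Big|^2\leqslant C\int|Eg(rx)|^2d\mathfrak m(x)\leqslant Cr^{-n}\int|Eg|^2v.$$
Apply \eqref{CIW} and take the supremum over unit vectors $g$.
\end{proof}

\begin{lemma}\label{mean}
For $\gamma$ as in Theorem \ref{main3}, $\|\omega_\al\|_{L^2(1/2,1)}\leqslant C_\gamma(h^\gamma+\rho^2)$.
\end{lemma}

\begin{proof}
Take $\kappa=h^{2n^2/(n^2+1)}\leqslant h^\gamma$ in \eqref{omega}. Let $\Psi_t(|\xi|)$ be the Fourier transform of $1_{B(0,t)}$, and regard $\widehat\phi$ as a function of $|\xi|$. After a shift of $t$, it suffices to bound in $L^2(1/4,2)$ the function
$$t\mapsto\int_0^\infty\Psi_t(r)\widehat\phi(\kappa r)U(r)\,dr,\qquad U(r)=r^{n-1}\int_{\mathbb S^{n-1}}\big(\widehat\sigma_p\overline{\widehat\sigma_q}\big)(r\xi)\,d\xi.$$
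The integral $\int_0^R|U|$ obeys the bounds \eqref{mass}. So the range $r\leqslant1/h$ contributes at most $Ch^{\min\{2,(n+1)/2\}}\log(1/h)$. The range $r\geqslant h^{-2}$ contributes $O(h^2)$, because $\widehat\phi$ decays rapidly and $\kappa h^{-2}$ is a negative power of $h$.

In the remaining range we use the Bessel asymptotics
$$\Psi_t(r)=t^{\frac{n-1}2}r^{-\frac{n+1}2}\big(z_ne^{itr}+\overline{z_n}e^{-itr}\big)+O(r^{-\frac{n+3}2}),$$
where $z_n$ is a constant. Below, $R$ runs over the dyadic scales between $h^{-1}$ and $h^{-2}$. The remainder contributes at most $Ch^n\sum_RR^{(n-3)/2}\leqslant Ch^2$. For the main terms we apply Plancherel's theorem in $t$. We then estimate one factor $|U|$ by Lemma \ref{sphere} and the other by \eqref{mass}. The square of the $L^2$ norm is thus at most
$$C\int_{h^{-1}}^{h^{-2}}\frac{|\widehat\phi(\kappa r)U(r)|^2}{r^{n+1}}dr\leqslant C_\iota h^{-2\iota}h^{\frac{2n^2}{n+1}}\sum_R\frac{R^{\frac{n^2-2n-1}{n+1}}}{(1+\kappa R)^{2n}}.$$
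For $n=2$ the power of $R$ is $-1/3$, and the bound is $C_\iota h^{3-2\iota}$. For $n\geqslant3$ the power is positive, so the sum is dominated by $R\approx1/\kappa$, and the bound is $C_\iota h^{-2\iota}\kappa^2$. It remains to take $\iota$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By \eqref{eig} we may assume that $\la>0$. Let $f_j$ be orthonormal eigenfunctions of $L$, and let $\Pi$ be the projection onto those with $\la_j(M)>3\la$. Put
\begin{gather*}
T=\la(L+\la)^{-1},\qquad T_t=\la P^*(\la-\Delta_{\Gamma_{\ep,t\rho}})^{-1}P,\\
\Omega(t)=\frac1\la\sum_{\la_j(M)\leqslant3\la}\int_M\omega_t|\nabla f_j|^2.
\end{gather*}
Let $g\in\F$ and $f=(L+\la)^{-1}g$. Apply the Cauchy--Schwarz inequality to the expansion of $f-\Pi f$, and the bound $\omega_t\leqslant C\eta$ to $\Pi f$. This gives
$$\la\int\omega_t|\nabla f|^2\leqslant2\Omega(t)\|g\|^2+C\eta\|\Pi g\|^2.$$
By \eqref{key} and \eqref{A}, and since $\eta$ is small,
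$$|\langle(T_t-T)g,g\rangle|\leqslant\Theta(t)\|g\|^2+\tfrac14\|\Pi g\|^2,\qquad\Theta(t)=C\big(h^2+\rho^2+\rho^2\la+\Omega(t)\big).$$
On the span of $f_0,\dots,f_k$ the Rayleigh quotient of $T_t$ is therefore at least $\frac12-\Theta(t)$. On the orthogonal complement of $f_0,\dots,f_{k-1}$ it is at most $\frac12+\Theta(t)$, because $T\leqslant\frac14$ on the range of $\Pi$. By the min-max principle,
$$\Big|\frac\la{\la+\la_k(\Gamma_{\ep,t\rho})}-\frac12\Big|\leqslant\Theta(t).$$
We saw in the proof of Theorem \ref{main} that $\la_k(\Gamma_{\ep,t\rho})\leqslant C\la$. Hence $|\la_k(\Gamma_{\ep,t\rho})-\la|\leqslant C\Theta(t)\la$. Finally, Minkowski's inequality and Lemma \ref{mean} give $\|\Omega\|_{L^2(1/2,1)}\leqslant C_\gamma N_k(h^\gamma+\rho^2)$.
\end{proof}

\section{Examples}\label{sec:ex}

We justify Remark \ref{sharp}. Let $M=[0,\pi]\times(\R/\Z)^{n-1}$, with first coordinate $y$. Since $\pi^2$ is irrational, each eigenvalue $j^2$, with eigenfunction $\cos jy$, is simple. Divide $M$ into congruent boxes of length $\ep\in\pi/\mathbb N$ in the direction $y$ and of much smaller width, and let $X$ be the set of their centers. By reflection, $\cos jy$ is an eigenvector of $-\Delta_\Gamma$. As the width tends to zero, its eigenvalue tends to
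$$\Lambda_j=2c_\rho\nu_{n-1}\,\ep\sum_{l\in\Z,\ |l|<R}(1-\cos jl\ep)(\rho^2-l^2\ep^2)^{\frac{n-1}2},\qquad R=\rho/\ep.$$
For fixed $j$ and small $\rho$ and $1/R$, this is close to $j^2$. By Theorem \ref{main} it then has the same index as $j^2$.

\begin{example}[The terms in $\rho$]
As $\ep\to0$,
$$\Lambda_j\to2c_\rho\int_{|z|<\rho}(1-\cos jz_1)dz=j^2-\frac{\rho^2j^4}{4(n+4)}+O(\rho^4j^6).$$
So the term $\rho^2\la_k^2$ is attained for arbitrarily large $\la_k$.

For $n\geqslant3$ the term $\rho^2r_0^{-2}\la_k$ is needed as well. On $[0,D]\times\mathbb S^{n-1}$ with $D$ large, $\la_1=\pi^2/D^2$ is arbitrarily small. Write $z=(z_1,z'')$. As $\ep\to0$, the Rayleigh quotient of $\cos(\pi y/D)$ tends to
$$2c_\rho\int_{|z|<\rho}\Big(1-\cos\frac{\pi z_1}D\Big)\Big(\frac{\sin|z''|}{|z''|}\Big)^{n-2}dz\leqslant(1-C^{-1}\rho^2)\la_1.$$
\end{example}

\begin{example}[The exponent is at most $(n+1)/2$]
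Fix a large $R$ and let $\rho\to0$. Then
$$\Lambda_1=\frac{(n+2)\nu_{n-1}}{\nu_nR}\sum_{|l|<R}g(l/R)+O(\rho^2),\qquad g(s)=s^2(1-s^2)^{\frac{n-1}2}1_{\{|s|<1\}}.$$
For $n=1$ the main term jumps by $3/R$ at each integer $R$, so the exponent $1$ cannot be improved. For $n\geqslant2$, write $g=(1-s^2)_+^{(n-1)/2}-(1-s^2)_+^{(n+1)/2}$. Poisson summation and the Bessel asymptotics show that the main term equals
$$1+A_nR^{-\frac{n+1}2}\sum_{l\geqslant1}l^{-\frac{n+1}2}\cos\Big(2\pi lR-\frac{(n+1)\pi}4\Big)+O(R^{-\frac{n+3}2}),\qquad A_n\neq0.$$
The series is a nonzero continuous periodic function of $R$. So the error has order $(\ep/\rho)^{(n+1)/2}$, also in mean square over the radius.
\end{example}

\begin{example}[The exponent is at most $2$]
Consider the measure with density $1+\ep\cos2y$. It is the image of the volume under the inverse of $y\mapsto y+\frac\ep2\sin2y$, which moves points by at most $\ep/2$. So a very fine grid weighted by this measure gives a graph $\Gamma_{\ep,\rho}$. The function $\cos y$ has mean zero by symmetry. As the grid is refined, its Rayleigh quotient tends to
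$$\frac{\int_0^\pi\sin^2y\,(1+\ep\cos2y)^2dy+O(\rho^2)}{\int_0^\pi\cos^2y\,(1+\ep\cos2y)\,dy}=1-\frac32\ep+O(\rho^2).$$
Take $\rho=a\sqrt\ep$ with $a$ small and fixed. The error in $\la_1$ is then at least $\ep$ for all radii in $[\rho/2,\rho]$. For $\gamma>2$, however, $(\ep/\rho)^\gamma+\rho^2=a^2\ep+o(\ep)$ as $\ep\to0$, and $a$ is arbitrarily small.
\end{example}

\begin{example}[Lattice points]
Take the cubic grid on $[0,\pi]\times(\R/\pi\Z)^{n-1}$, with $\rho$ equal to $R$ times the mesh. For large fixed $R$ and $\rho\to0$,
$$\la_1(\Gamma)\to\frac{n+2}{n\nu_nR^{n+2}}\sum_{z\in\Z^n,\ |z|<R}|z|^2.$$
If \eqref{eig} holds with an exponent $\gamma<n$ in place of $\frac{2n}{n+1}$, then partial summation gives
$$\#\{z\in\Z^n:|z|<R\}=\nu_nR^n+O(R^{n-\gamma}).$$
Having this for all $\gamma<3/2$ when $n=2$, or for all $\gamma<2$ when $n=3$, is the conjectured bound in the circle or sphere problem. See \cite{CGZZ,BeK} for recent work on these problems.
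\end{example}

\begin{thebibliography}{99}

\bibitem{AB} S.~Audet-Beaumont, \emph{A graph discretization of the Steklov and Neumann problems on domains in complete Riemannian manifolds}, arXiv:2611.17491.

\bibitem{BN} M.~Belkin, P.~Niyogi, \emph{Convergence of Laplacian eigenmaps}, Adv. in NIPS, 2007.

\bibitem{BeK} C.~Bellotti, B.~Kerr, \emph{On the Gauss sphere problem}, arXiv:2610.29636.

\bibitem{BK} G.~Berkolaiko, P.~Kuchment, \emph{Introduction to quantum graphs}, Amer. Math. Soc., 2013.

\bibitem{BM} A.~Bhattacharya, S.~Maity, \emph{Graph discretization of Laplacian on Riemannian manifolds with bounds on Ricci curvature}, arXiv:2501.18323.

\bibitem{BS} L.~Bungert, D.~Slep\v{c}ev, \emph{Convergence of graph Dirichlet energies and graph Laplacians on intersecting manifolds of varying dimensions}, arXiv:2509.24458.

\bibitem{BIK} D.~Burago, S.~Ivanov, Y.~Kurylev, \emph{A graph discretization of the Laplace--Beltrami operator}, J. Spectr. Theory \textbf{4} (2014), 675--714.

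\bibitem{CT} J.~Calder, N.~Garc\'ia Trillos, \emph{Improved spectral convergence rates for graph Laplacians on $\ep$-graphs and $k$-NN graphs}, Appl. Comput. Harmon. Anal. \textbf{60} (2022), 123--175.

\bibitem{CIW} A.~Carbery, M.~Iliopoulou, H.~Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. \textbf{40} (2024); arXiv:2302.11877.

\bibitem{CGZZ} X.~Cen, X.~Gao, C.~Zhang, J.~Zhang, \emph{A new bound for the Gauss circle problem}, arXiv:2610.21730.

\bibitem{C} P.~Ciarlet, \emph{The finite element method for elliptic problems}, North-Holland, 1978.

\bibitem{F} K.~Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika \textbf{32} (1985), 206--212.

\bibitem{TGHS} N.~Garc\'ia Trillos, M.~Gerlach, M.~Hein, D.~Slep\v{c}ev, \emph{Error estimates for spectral convergence of the graph Laplacian on random geometric graphs toward the Laplace--Beltrami operator}, Found. Comput. Math. \textbf{20} (2020), 827--887.

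\bibitem{TLV} N.~Garc\'ia Trillos, C.~Li, R.~Venkatraman, \emph{Minimax rates for the estimation of eigenpairs of weighted Laplace--Beltrami operators on manifolds}, arXiv:2506.00171.

\bibitem{GIOW} L.~Guth, A.~Iosevich, Y.~Ou, H.~Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. \textbf{219} (2020), 779--830.

\bibitem{H} E.~Hlawka, \emph{\"Uber Integrale auf konvexen K\"orpern I}, Monatsh. Math. \textbf{54} (1950), 1--36.

\bibitem{IR} A.~Iosevich, M.~Rudnev, \emph{On distance measures for well-distributed sets}, arXiv:math/0601501.

\bibitem{Lu} J.~Lu, \emph{Graph approximations to the Laplacian spectra}, arXiv:1910.09224.

\bibitem{M} P.~Mattila, \emph{Spherical averages of Fourier transforms of measures with finite energy; dimensions of intersections and distance sets}, Mathematika \textbf{34} (1987), 207--228.

\bibitem{PH} J.~W.~Peoples, J.~Harlim, \emph{Spectral convergence of symmetrized graph Laplacian on manifolds with boundary}, arXiv:2110.06988.

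\bibitem{R} R.~Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\end{thebibliography}
\end{document}
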